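\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cS}{{\cal S}^{A\to B}}
\newcommand{\cG}{{\cal G}^{A\to B}}
\newcommand{\cR}{{\cal R}^{A\to B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Einstein--Podolsky--Rosen steering measure for two-mode Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strength of the Einstein-Podolsky-Rosen (EPR) paradox in a continuous variable state can be measured by the violation of Reid's variance test, optimized over all local unitaries. Kogias and Adesso bounded this measure from below in terms of second moments, and conjectured that the bound is exact for two-mode Gaussian states. We prove their conjecture in a stronger form. For any such state, no collective measurements on any number of copies violate the variance test for a pair of observables by more than homodyne detection of one copy does. It follows that Gaussian steering cannot be distilled from these states by local operations and shared randomness, even when the operations are non-Gaussian. We also obtain a complete proof that Gaussian states minimize the measure at fixed second moments. Finally, we show that the strong form of the result fails for three modes, and that the multimode version of the conjecture fails for four.
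\end{abstract}

\maketitle

\section{Introduction}

The argument of Einstein, Podolsky and Rosen (EPR) \cite{epr} concerned the position and momentum of a distant particle, and continuous variables remain a natural setting for the effect that Schr\"odinger named {\it steering} \cite{schr}. In present terms, a state shared by Alice and Bob is ``$A\to B$'' steerable if the ensembles that Alice prepares for Bob by measuring her system admit no local hidden state model \cite{wiseman}. The usual way to exclude such a model in optics is Reid's test \cite{reid,cavalcanti}, in which Alice infers two noncommuting observables of Bob with errors below the uncertainty limit. The size of the violation also matters, since it controls a key rate in one-sided device independent cryptography \cite{walk}.

Kogias and Adesso \cite{KA} accordingly defined a measure $\cS$ for two-mode states as the largest violation of Reid's test after arbitrary local unitaries. They proved that $\cS\geq\cG$, where $\cG$ is the computable Gaussian steering of Ref.~\cite{gausteer}, and conjectured that equality holds on all two-mode Gaussian states. Tests with higher powers of the quadratures had shown no advantage over Gaussian ones \cite{kimnha}. The broader hope that Gaussian measurements detect every steerable Gaussian state was later refuted \cite{ji,wollmann,xiang}. Those counterexamples, however, use criteria with more than two observables and do not decide the value of $\cS$.

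Several other results come close to the question. The case $\cG=0$ follows by combining the extendibility theorem of Lami {\it et al.} \cite{extend} with Reid's monogamy argument \cite{monogamy}. Gaussian steering is known to be monotonic, and impossible to distill, under {\it Gaussian} local operations and classical communication \cite{schur,resource}. Sharp relations between EPR variances and entanglement have established Gaussian optimality for the entanglement of formation, first for symmetric two-mode states \cite{giedke} and recently for all of them \cite{adesso26}, but the entanglement of a mixed state does not determine its steering. To our knowledge, the conjectured equality has remained open when $\cG>0$.

In this paper we prove it for all two-mode Gaussian states. We enlarge (in Section II) the optimization to arbitrary observables and arbitrarily many copies, and show that its value is still $\cG$. The proof starts from an expansion in tensor powers of the covariance matrix, as does the calculation of the maximal correlation of Gaussian states by Beigi and Rahimi-Keshari \cite{beigi}. Our problem involves {\it sums} of tensor powers, and the main new step is an inequality that bounds such a sum by a single tensor power. We then show (in Section III) that the restriction to two modes is essential, and close (in Section IV) with some open questions.

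\section{The steering measure of two-mode Gaussian states under arbitrary measurements}

We take $[\hat x,\hat p]=i$ and $\hat R=(\hat x_A,\hat p_A,\hat x_B,\hat p_B)^T$, and remove first moments by local displacements. The covariance matrix (CM), with entries $\av{\{\hat R_j,\hat R_k\}}$, and its {\it bona fide} condition are
\begin{equation}\label{bonafide}
\sigma_{AB}=\begin{pmatrix}A&C\\C^T&B\end{pmatrix},\qquad
\Gamma_\pm=\sigma_{AB}\pm i(\Omega\oplus\Omega)\geq0,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Multiples of the identity will be written as scalars. The Gaussian steering \cite{gausteer} is
\begin{equation}
\cG(\sigma_{AB})=-\ln\kappa,\qquad \kappa=\min\{1,\sqrt{\det M}\},\qquad M=B-C^TA^{-1}C .
\end{equation}
If Alice announces an estimate $X_{\rm est}$ of Bob's outcome $X$, her inference variance is $\Delta^2_{\inf}X=\av{(X-X_{\rm est})^2}$. Let $\Delta^2_{\min}X_B$ and $\Delta^2_{\min}P_B$ be the smallest inference variances of $\hat x_B$ and $\hat p_B$ obtainable from the outcomes of $\hat x_A$ and $\hat p_A$, respectively. The measure of Ref.~\cite{KA} is
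\begin{equation}\label{measure}
\cS(\hat\rho_{AB})=\max\Big\{0,\,-\tfrac12\ln\inf_{U_A\otimes U_B}4\,\Delta^2_{\min}X_B\,\Delta^2_{\min}P_B\Big\}.
\end{equation}
The infimum runs over all local unitaries for which both variances are finite, and the factor $4$ expresses the variances in vacuum units. We will use the result of Ref.~\cite{KA} that $\cS(\hat\rho_{AB})\geq\cG(\sigma_{AB})$ for every two-mode state with CM $\sigma_{AB}$.

It is convenient to allow more general tests. For any bipartite state $\hat\omega$, let $K(\hat\omega)$ be the largest $k\in[0,1]$ such that
\begin{equation}\label{test}
\av{(\hat X-\hat X')^2}+\av{(\hat P-\hat P')^2}\geq k\,|\av{[\hat X,\hat P]}|
\end{equation}
for all bounded Hermitian operators $\hat X,\hat P$ of Bob and $\hat X',\hat P'$ of Alice, and put $\cR=-\ln K$. Unsteerable states satisfy \eqref{test} with $k=1$ \cite{cavalcanti}, so $\cR$ vanishes on them.

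This definition covers every measurement of Alice. Suppose she obtains $X_{\rm est}$ from a positive operator valued measure. Clipping the estimate to $[-\|\hat X\|,\|\hat X\|]$ does not increase her error. If $\hat X'$ is the first moment operator of the clipped estimate, its second moment operator is at least $\hat X'^2$, so $\Delta^2_{\inf}X\geq\av{(\hat X-\hat X')^2}$. The same holds for $\hat P$. Rescaling $\hat X$ and $\hat P$ by reciprocal factors and optimizing, we find
\begin{equation}\label{product}
2\,\Delta_{\inf}X\,\Delta_{\inf}P\geq K\,|\av{[\hat X,\hat P]}| .
\end{equation}

The bound extends to every pair $\hat X,\hat P$ unitarily equivalent to the quadratures of one of Bob's modes, with no assumption on its moments. Indeed, the map $x\mapsto\sin(tx)/t$ does not increase distances, so applying it to both outcomes and estimates does not increase the inference variances. The Weyl relations give
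\begin{equation}
t^{-2}[\sin t\hat X,\sin t\hat P]=i\,t^{-2}\sin(t^2/2)\big[\cos t(\hat X+\hat P)+\cos t(\hat X-\hat P)\big],
\end{equation}
whose mean tends to $i$ in every state as $t\to0$. Hence $2\Delta_{\inf}X\Delta_{\inf}P\geq K$, and for all two-mode states
\begin{equation}\label{chain}
\cG\leq\cS\leq\cR .
\end{equation}

Our main result is that {\it for every two-mode Gaussian state $\hat\rho^G_{AB}$ with CM $\sigma_{AB}$, and every number of copies $N\geq1$,}
\begin{equation}\label{main}
\cR\big((\hat\rho^G_{AB})^{\otimes N}\big)=\cS(\hat\rho^G_{AB})=\cG(\sigma_{AB}).
\end{equation}
The second equality is the conjecture of Ref.~\cite{KA}. Since the parties may ignore all copies but one, \eqref{chain} already gives the lower bound. What remains is to prove \eqref{test} with $k=\kappa$ for $(\hat\rho^G_{AB})^{\otimes N}$.

\subsection{Upper bound}

Let us first dispose of the case $\det M\geq1$, which is equivalent to $\sigma_{AB}\pm i(0\oplus\Omega)\geq0$. By Theorem 2 of Ref.~\cite{extend}, a Gaussian state obeying this condition, with one mode on Alice's side, has an extension to $AA'B$ whose marginals on $AB$ and $A'B$ both equal the given state. The same is then true of $N$ copies. As in Ref.~\cite{monogamy}, let $\hat X'$ act on $A$ and $\hat P'$ on $A'$. Then $[\hat X-\hat X',\hat P-\hat P']=[\hat X,\hat P]$, and Robertson's uncertainty relation gives \eqref{test} with $k=1$.

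From now on $0<\kappa=\sqrt{\det M}<1$. We will reduce \eqref{test} to a sequence of matrix inequalities, bound the sums of tensor powers that occur in them, and finally show that the bona fide condition leaves enough room for these bounds.

\medskip
{\it Reduction to tensor powers.}
With $\hat b=\hat X+i\hat P$ and $\hat c=\hat X'+i\hat P'$, inequality \eqref{test} is equivalent to the nonnegativity of
\begin{equation}\label{Q}
Q_k(\hat b,\hat c)=(1-k)\av{\hat b^\dagger\hat b}+(1+k)\av{\hat b\hat b^\dagger}+\av{\hat c^\dagger\hat c+\hat c\hat c^\dagger}-4\,{\rm Re}\av{\hat c^\dagger\hat b}
\end{equation}
for all bounded operators $\hat b$ of Bob and $\hat c$ of Alice. The two signs of the commutator are exchanged by taking adjoints. Finite linear combinations of Weyl operators form an irreducible $*$-algebra. By Kaplansky's density theorem, every bounded operator is a strong-$*$ limit of a bounded net of such combinations. As $Q_k$ is continuous under these limits, it suffices to consider finite combinations.

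For one copy, the operators $\hat W(\xi)=\exp(i\xi^T\hat R+\xi^T\sigma_{AB}\xi/4)$, with $\xi\in\mathbb R^4$, satisfy
\begin{equation}
\av{\hat W(\xi)^\dagger\hat W(\xi')}=e^{\xi^T\Gamma_+\xi'/2},\qquad
\av{\hat W(\xi')\hat W(\xi)^\dagger}=e^{\xi^T\Gamma_-\xi'/2}.
\end{equation}
Write $\hat c=-\sum_j\alpha_j\hat W(\xi_j\oplus0)$ and $\hat b=\sum_j\beta_j\hat W(0\oplus\xi'_j)$, and let $f_n=\big(\sum_j\alpha_j\xi_j^{\otimes n}\big)\oplus\big(\sum_j\beta_j\xi_j'^{\otimes n}\big)$. Expanding the exponentials gives
\begin{equation}\label{Fn}
Q_\kappa(\hat b,\hat c)=\sum_{n\geq0}\frac{2^{1-n}}{n!}f_n^\dagger F_nf_n,\qquad
F_n=\begin{pmatrix}A_n&C^{\otimes n}\\(C^T)^{\otimes n}&B_n\end{pmatrix},
\end{equation}
where
\begin{equation}
A_n=\sum_\pm\frac12(A\pm i\Omega)^{\otimes n},\qquad
B_n=\sum_\pm\frac{1\mp\kappa}{2}(B\pm i\Omega)^{\otimes n}.
\end{equation}
For $N$ copies, $\Gamma_\pm$ are tensored with the $N\times N$ identity, so $F_n$ is tensored with an identity too. Clearly $F_0\geq0$. The result for all $N$ therefore follows if $F_n\geq0$ for all $n\geq1$.

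\medskip
{\it An inequality for sums of tensor powers.}
Let $\tau_x,\tau_z$ be Pauli matrices and $\Pi=(1-\tau_z)/2$. Consider any matrix $H=a+l\tau_x$ with $a>l\geq0$ whose determinant $D=a^2-l^2$ satisfies $D>1$ and $D\geq a$. For $0\leq k<1$ define
\begin{equation}\label{L}
w_\pm=\frac{1\mp k}{2},\qquad \chi=\sqrt{1-1/D},\qquad L=\frac{1-k^2}{a-k-l\chi},\qquad \tilde H=H-k\tau_z-L\Pi .
\end{equation}
We will show that, {\it if $\tilde H\geq0$, then for all $n\geq1$}
\begin{equation}\label{tensor}
\sum_\pm w_\pm(H\pm\tau_z)^{\otimes n}\geq\tilde H^{\otimes n}.
\end{equation}

The identity $(a-l\chi)^2=1+(a\chi-l)^2$ gives $a-l\chi\geq1$, and hence $0<L\leq1+k$. In particular \eqref{tensor} holds for $n=1$, where the difference of the two sides is $L\Pi$.

Write $H=\nu e^{2r\tau_x}$ with $\nu=\sqrt D$, and apply the congruence by $e^{-r\tau_x}$, which preserves $\tau_z$ and all determinants. It sends $H\pm\tau_z$ to $\nu\pm\tau_z=\nu\chi e^{\pm\theta\tau_z}$, where $\tanh\theta=1/\nu$. It sends $\tilde H$ to $h_0+h_x\tau_x+h_z\tau_z$, with
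\begin{equation}
h_0=\nu-\frac{La}{2\nu},\qquad h_x=\frac{Ll}{2\nu},\qquad h_z=\frac L2-k .
\end{equation}
Put $\eta=h_x/(\nu\chi)$. By the definition of $L$,
\begin{equation}
\det\tilde H=D-k^2-L(a-k)=D-1-Ll\chi=\nu^2\chi^2(1-2\eta).
\end{equation}
Thus $0\leq\eta\leq\frac12$ and $h_0^2-h_z^2=\nu^2\chi^2(1-\eta)^2$. Since $\tilde H\geq0$, its image can be written as
\begin{equation}
\nu\chi\,e^{\phi\tau_z/2}\,T\,e^{\phi\tau_z/2},\qquad T=1-\eta+\eta\tau_x,\qquad\tanh\phi=h_z/h_0 .
\end{equation}
Moreover $|\phi|\leq\theta$. This is equivalent to $|L-2k|\leq2-La/D$, which follows from $a\leq D$, $L\leq1+k$ and $k<1$. After a further congruence by $e^{-\phi\tau_z/2}$, inequality \eqref{tensor} reads
\begin{equation}\label{TV}
T^{\otimes n}\leq V(Z),\qquad V(m)=\sum_\pm w_\pm e^{(\pm\theta-\phi)m},\qquad Z=\sum_{j=1}^n\tau_z^{(j)} .
\end{equation}

We now use the global flip $J=\tau_x^{\otimes n}$. The matrix $T$ has eigenvalue $1$ where $\tau_x=1$, and eigenvalue $1-2\eta\in[0,1]$ where $\tau_x=-1$. A product eigenvector with $J=-1$ has at least one factor of the second kind, so
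\begin{equation}\label{flip}
T^{\otimes n}\leq1-\eta+\eta J,
\end{equation}
with equality for $n=1$. The matrix $V(Z)-(1-\eta+\eta J)$ splits into $2\times2$ blocks, each spanned by a string of $\tau_z$ eigenvectors and its flipped partner. These blocks are
\begin{equation}
E_m=\begin{pmatrix}V(m)-1+\eta&-\eta\\-\eta&V(-m)-1+\eta\end{pmatrix},
\end{equation}
where $m\geq0$ is an {\it integer}. They have nonnegative trace, because $V$ is convex and $V(0)=1$. Their determinants are
\begin{align}
\det E_m&=V(m)V(-m)-1-(1-\eta)[V(m)+V(-m)-2]\nonumber\\
&=(1-k^2)\sinh^2\theta m-4(1-\eta)\sum_\pm w_\pm\sinh^2\frac{(\theta\mp\phi)m}{2}.
\end{align}
For $0\leq\lambda\leq\theta$, the ratio $\sinh\lambda m/\sinh\theta m$ is nonincreasing in $m>0$, since $x\coth x$ is increasing. As $|\phi|\leq\theta$, it follows that $\det E_m/\sinh^2\theta m$ is nondecreasing. The case $n=1$ gives $\det E_1\geq0$, so $\det E_m\geq0$ for all $m\geq1$, while $\det E_0=0$. All blocks are therefore positive semidefinite. Together with \eqref{flip}, this proves \eqref{TV} and hence \eqref{tensor}.

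\medskip
{\it Consequences of the bona fide condition.}
We next choose coordinates adapted to the inference. Let $Y=C^TA^{-1}$. The pair of operators $\hat R_B-Y\hat R_A$ has CM $M$ and commutator $i(1+\det Y)$. The uncertainty relation gives $|1+\det Y|\leq\kappa<1$, so $\det Y<0$. Local symplectic transformations act as $M\mapsto S_BMS_B^T$ and $Y\mapsto S_BYS_A^{-1}$. We may thus assume $M=\kappa$ and $Y=g\,{\rm diag}(1,-1)$ with $g>0$.

Now reverse the sign of Alice's second coordinate. This is a congruence of $\Gamma_\pm$ and of $F_n$, and it replaces her $\Omega$ by $-\Omega$, which leaves the form of $A_n$ unchanged. Then pass, on both sides, to a basis in which $i\Omega=\tau_z$. A real symmetric matrix has no $\tau_z$ component in this basis, so with a suitable choice of phases the blocks become
\begin{equation}\label{normal}
A=a+l\tau_x\quad(a>l\geq0),\qquad C=gA,\qquad B=g^2A+\kappa .
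\end{equation}
The bona fide condition now reads
\begin{equation}\label{phys}
\begin{pmatrix}A\mp\tau_z&gA\\gA&B\pm\tau_z\end{pmatrix}\geq0 .
\end{equation}
From here on $D$ and $\chi$ refer to $A$. Since $gA$ is invertible, \eqref{phys} forces $A\mp\tau_z>0$, so $D>1$. We will show that \eqref{phys} also implies $D>a$, $a\chi>l$, and
\begin{equation}\label{Theta}
\Theta:=2\kappa-\frac{1-\kappa^2}{g^2(a-l)}-\frac{g^2}{\chi(a\chi-l)}\geq0 .
\end{equation}

Introduce the positive numbers
\begin{equation}
y=\frac{g^2}{\chi^2},\qquad z=y\chi,\qquad s=\frac{y}{a-l},\qquad d=\frac{y}{a+l},
\end{equation}
which obey $d\leq s$ and $y^2-z^2=sd$. Using $A(A\mp\tau_z)^{-1}A=(A\pm\tau_z)D/(D-1)$, the Schur complement of \eqref{phys} is
\begin{equation}
\kappa-yA/D\pm(1-y)\tau_z\geq0 .
\end{equation}
The eigenvalues of $yA/D$ are $s$ and $d$. Averaging over the two signs gives $\kappa\geq s$, and taking the determinant gives $(\kappa-s)(\kappa-d)\geq(1-y)^2$. With $\delta_s=\sqrt{\kappa-s}\leq\delta_d=\sqrt{\kappa-d}$, we obtain
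\begin{equation}\label{key}
y+\delta_s\delta_d\geq1>\kappa .
\end{equation}
In particular $y>\kappa-(\delta_s^2+\delta_d^2)/2=(s+d)/2=ya/D$. Hence $D>a$, which is equivalent to $a\chi>l$.

To prove \eqref{Theta}, note that $g^2(a-l)=z^2/s$ and $g^2/\chi=z$, and that
\begin{equation}
a\chi-l=\frac{\Lambda}{2s(y+z)},\qquad\Lambda=(y+z)^2-s^2 .
\end{equation}
Thus $\Lambda>0$, and the last fraction in \eqref{Theta} equals $s+s^2(s-d)/\Lambda$. Using the first inequality in \eqref{key},
\begin{align}
z^2\Theta&\geq z^2(2\kappa-s)-s\big[(y+\delta_s\delta_d)^2-\kappa^2\big]-z^2s^2(s-d)/\Lambda\nonumber\\
&=\mu^2+\zeta^2-z^2s^2(s-d)/\Lambda,
\end{align}
where $\mu=z\delta_s$ and $\zeta=s\delta_d-y\delta_s$. The equality follows on expanding and using $y^2-z^2=sd$. Since $z^2s^2(s-d)=(z\zeta+y\mu)^2-s^2\mu^2$, we arrive at
\begin{align}
\Lambda z^2\Theta&\geq(y\zeta+z\mu)^2-s^2\zeta^2+2yz(\mu-\zeta)^2\label{sq1}\\
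&=(y^2-s^2)\zeta^2+z^2\mu^2+2yz(\mu^2-\mu\zeta+\zeta^2).\label{sq2}
\end{align}
If $\zeta<0$, then $s\delta_d<y\delta_s\leq y\delta_d$, so $s<y$ and \eqref{sq2} is nonnegative. If $\zeta\geq0$, we use
\begin{equation}
y\zeta+z\mu-s\zeta=s\big[(y-s)\delta_d+(y-d)\delta_s\big].
\end{equation}
By \eqref{key}, $y-s>\delta_s(\delta_s-\delta_d)$ and $y-d>\delta_d(\delta_d-\delta_s)$, so the bracket is nonnegative. Then $y\zeta+z\mu\geq s\zeta\geq0$, and \eqref{sq1} is nonnegative. This proves \eqref{Theta}.

\medskip
{\it Positivity at all orders.}
We wish to apply \eqref{tensor} to $A$ with $k=0$, and to $B$ with $k=\kappa$. The conditions on the determinant have been checked for $A$. The smaller eigenvalue of $B$ is $\kappa+g^2(a-l)$, and it exceeds $1$ because \eqref{Theta} gives $2\kappa g^2(a-l)\geq1-\kappa^2$. Hence $\det B$ exceeds both $1$ and $\frac12{\rm Tr}B$, as required. With $\chi_B=\sqrt{1-1/\det B}$, the definitions \eqref{L} give $\tilde A=A-L_A\Pi$ and $\tilde B=g^2A+(2\kappa-L_B)\Pi$, where
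\begin{equation}\label{LAB}
L_A=\frac1{a-l\chi},\qquad L_B=\frac{1-\kappa^2}{g^2(a-l\chi_B)}\leq\frac{1-\kappa^2}{g^2(a-l)} .
\end{equation}
We claim that
\begin{equation}
\tilde F=\begin{pmatrix}\tilde A&gA\\gA&\tilde B\end{pmatrix}\geq0 .
\end{equation}
For $u,v\in\mathbb C^2$, the inequality $A\geq(D/a)\Pi$, together with \eqref{Theta} and \eqref{LAB}, yields
\begin{align}
(u\oplus v)^\dagger\tilde F(u\oplus v)&=(u+gv)^\dagger A(u+gv)+(2\kappa-L_B)|v_2|^2-L_A|u_2|^2\nonumber\\
&\geq\frac{|u_2+gv_2|^2}{a/D}+\frac{|gv_2|^2}{\chi(a\chi-l)}-\frac{|u_2|^2}{a-l\chi}.
\end{align}
The first two denominators add up to the third, so this is nonnegative by the Cauchy-Schwarz inequality.

In particular $\tilde A,\tilde B\geq0$, so \eqref{tensor} does apply and gives
\begin{equation}
F_n\geq\begin{pmatrix}\tilde A^{\otimes n}&(gA)^{\otimes n}\\(gA)^{\otimes n}&\tilde B^{\otimes n}\end{pmatrix}\geq0 .
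\end{equation}
The last inequality holds because the matrix is a principal submatrix of $\tilde F^{\otimes n}$. By \eqref{Fn}, this completes the proof of \eqref{main}.

\subsection{Properties}

Equation \eqref{main} is first of all an uncertainty relation. On any number of copies of a two-mode Gaussian state, all bounded observables of Bob and all inference strategies of Alice obey
\begin{equation}\label{UR}
\Delta_{\inf}X\,\Delta_{\inf}P\geq\tfrac12\,e^{-\cG(\sigma_{AB})}\,|\av{[\hat X,\hat P]}| .
\end{equation}
The same holds for canonical pairs, and when $\cG>0$ homodyne detection of one copy attains equality. The key rate guarantee $\max\{0,\cS+\ln2-1\}$ discussed in Ref.~\cite{KA} is thus, for a Gaussian source, already maximized by Gaussian unitaries.

Next, $\cR$ cannot increase under local channels, by the argument familiar from maximal correlation \cite{beigi13}. If $\Phi_A,\Phi_B$ are the channels in the Heisenberg picture, the Kadison-Schwarz inequality $\Phi(\hat o^\dagger\hat o)\geq\Phi(\hat o)^\dagger\Phi(\hat o)$ applies to the local terms of \eqref{Q}, whose coefficients are nonnegative. Hence $Q_k(\hat b,\hat c)$ on the output is at least $Q_k(\Phi_B(\hat b),\Phi_A(\hat c))$ on the input. Also, $Q_k$ is linear and trace-norm continuous in the state. Suppose then that a two-mode state $\hat\omega$ with CM $\sigma'_{AB}$ can be approximated arbitrarily well from copies of $\hat\rho^G_{AB}$, using local channels and shared randomness. Equations \eqref{chain} and \eqref{main} give
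\begin{equation}\label{nogo}
\cG(\sigma'_{AB})\leq\cS(\hat\omega)\leq\cG(\sigma_{AB}),
\end{equation}
however many copies are consumed. The no-go results of Refs.~\cite{schur,resource} allow communication but require Gaussian operations, while \eqref{nogo} allows all local channels but no communication. Distilling a stronger Reid violation from such a source therefore needs both non-Gaussian operations and communication, such as the heralding of a successful filter.

Finally, \eqref{chain} and \eqref{main} show that every two-mode state $\hat\rho_{AB}$ with CM $\sigma_{AB}$ satisfies
\begin{equation}\label{extremal}
\cS(\hat\rho_{AB})\geq\cS(\hat\rho^G_{AB})=\cG(\sigma_{AB}),
\end{equation}
and likewise for $\cR$. Gaussian states are thus extremal in the sense of Ref.~\cite{extremality}, and $\cG$ is the best lower bound that depends only on second moments.

The inequality in \eqref{extremal} was stated in Ref.~\cite{KA}, but the argument given there has a gap. It assumes that Reid's product with linear estimators still depends only on the CM after minimization over all local unitaries. The state $\sqrt{1-\epsilon}\,|00\rangle+\sqrt\epsilon\,|22\rangle$ shows that this is not so. It has the CM of a product of thermal states, which cannot violate the test. Yet local unitaries turn it into $\sqrt{1-\epsilon}\,|00\rangle+\sqrt\epsilon\,|11\rangle$, for which linear estimators give $2\Delta_{\inf}X_B\Delta_{\inf}P_B=(1+8\epsilon^2)/(1+2\epsilon)<1$ when $0<\epsilon<1/4$. Our derivation of \eqref{extremal} does not use this assumption.

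\section{Reid's criterion beyond two modes}

The states of Refs.~\cite{ji,wollmann} are steerable although $\cG=0$, and by \eqref{UR} no test of the form \eqref{test} can reveal this. With one more mode the situation changes. Give Alice two modes and Bob one, in the Gaussian state with
\begin{equation}
A={\rm diag}(2,2,3,3),\qquad B={\rm diag}(5,5),\qquad
C^T=\sqrt{\frac{24}5}\begin{pmatrix}1&0&1&0\\0&-1&0&1\end{pmatrix}.
\end{equation}
This CM is physical, since the Schur complement of Alice's block in the bona fide condition has eigenvalues $5\pm1-\frac{24}5\big(\frac1{2\mp1}+\frac1{3\pm1}\big)=0$. It has $M=1$, so $\cG=0$.

In terms of annihilation operators, choose $\hat b=\hat X+i\hat P=\hat a_B^2$, for which $|\av{[\hat X,\hat P]}|=5$. The left side of \eqref{test} is the squared norm of $\hat b-\hat c$ for the inner product $\frac12\av{\{\hat o^\dagger,\hat o'\}}$. By Wick's theorem, $\hat b$ has squared norm $13$. Alice's operators $\hat a_1^{\dagger2}$, $\hat a_1^\dagger\hat a_2$, $\hat a_2^2$ are orthogonal, with squared norms $\frac52$, $\frac54$, $5$, and each has inner product $\frac{12}5$ with $\hat b$. Taking $\hat c$ to be the projection of $\hat b$ on their span gives
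\begin{equation}
\av{(\hat X-\hat X')^2}+\av{(\hat P-\hat P')^2}=13-\frac{144}{25}\Big(\frac25+\frac45+\frac15\Big)=\frac{617}{125}<5 .
\end{equation}
All four observables have finite second moments, so the violation survives a sufficiently high spectral cutoff. Hence $\cR>\cG$ for this state.

One can instead keep canonical pairs. For $N$ modes per party, the natural extension of \eqref{measure} is the supremum, over all local unitaries, of
\begin{equation}\label{multi}
\sum_{i=1}^N\max\{0,-\ln(2\Delta_{\min}X_{B_i}\Delta_{\min}P_{B_i})\}.
\end{equation}
On $N$ identical copies of a two-mode Gaussian state, \eqref{UR} bounds each term by $\cG$. The supremum is then $N\cG$, in agreement with the additive multimode Gaussian steering of Ref.~\cite{gausteer}. This agreement can fail for two different states.

Take two two-mode squeezed vacua, $\sum_{jk}\psi_{jk}|jk\rangle_A|jk\rangle_B$ with $\psi_{jk}\propto t_1^jt_2^k$ and $0<t_i<1$. Their Gaussian steering is $-\ln(\kappa_1\kappa_2)$, where $\kappa_i=(1-t_i^2)/(1+t_i^2)$. Let Alice use the estimates $g_iX_{A_i}$ and $-g_iP_{A_i}$, with $g_i=2t_i/(1+t_i^2)$. For any real normalized coefficients of finite energy, both inference variances of the first pair equal $v_1/2$, where
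\begin{equation}
v_1=\sum_{jk}\big[(1+g_1^2)(2j+1)\psi_{jk}^2-4g_1(j+1)\psi_{jk}\psi_{j+1,k}\big],
\end{equation}
and similarly for the second pair. At the Gaussian coefficients, $v_1=\kappa_1$ and $\partial v_1/\partial\psi_{jk}=(2+2g_1^2-4g_1t_1-4j\kappa_1^2)\psi_{jk}$, with analogous formulas for $v_2$.

Now let both parties apply the unitary that exchanges the Fock states $|20\rangle$ and $|01\rangle$ and fixes all others. It changes $\psi_{20}$ by $\epsilon=\psi_{01}-\psi_{20}$, and $\psi_{01}$ by $-\epsilon$. Keeping $t_1$ fixed and letting $t_2$ decrease to $t_1^2$, so that $\epsilon\to0^+$, we find
\begin{equation}
\ln\frac{v_1v_2}{\kappa_1\kappa_2}=-4(2\kappa_1-\kappa_2)\,\psi_{20}\,\epsilon+O(\epsilon^2).
\end{equation}
In this limit $\kappa_2\to2\kappa_1/(1+\kappa_1^2)<2\kappa_1$. For $t_2$ slightly above $t_1^2$, the quantity \eqref{multi} is therefore at least $-\ln(v_1v_2)>-\ln(\kappa_1\kappa_2)$. A non-Gaussian unitary thus exceeds the Gaussian steering of a pure four-mode Gaussian state.

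\section{Conclusion}

We have evaluated the steering measure of Kogias and Adesso on all two-mode Gaussian states and found that it equals their second-moment lower bound, as they conjectured. The value is unchanged if the parties may use arbitrary pairs of observables, arbitrary local channels, and any number of copies. This gives a sharp uncertainty relation for inference, a no-go theorem for distillation without communication, and a complete proof of Gaussian extremality.

The examples of Section III show that multimode Gaussian states need a different treatment. The reduction \eqref{Fn} still holds for them, and it would be useful to know when the first order is the decisive one. We also leave open whether the advantage found for three modes persists when Bob is restricted to a canonical pair. Lastly, our results concern variance tests with two observables, and do not locate the boundary of steerability of two-mode Gaussian states under arbitrarily many measurement settings.

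\end{document}
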